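\documentclass[twocolumn,aps,prl]{revtex4-2}
\usepackage{amsmath,amssymb,bm}

\begin{document}

\def\br{{\bf r}}
\def\bp{{\bf p}}
\def\bv{{\bf v}}
\def\bro{{\bm\rho}}
\def\w{\omega_{\bot}}
\def\dd{{\rm d}}
\def\la{\langle}
\def\ra{\rangle}

\title{Damping rate of the transverse breathing mode in elongated
Bose-Einstein condensates: a formula and exact bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the damping rate of the transverse breathing mode of a cigar-shaped
Bose gas at finite temperature, from the coupled condensate and thermal cloud
equations previously solved by simulation. The rate $\Gamma_0$ is an integral
of two explicit series over the equilibrium profile. It gives the exact initial
decay for weak collisions in a long trap, and it limits the decay at any
collision rate. Landau damping is bounded for every trap anisotropy, and
vanishes over any fixed number of axial periods as the trap is elongated. In a
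cylinder the self-energy of the mode lies in a disc of diameter $\Gamma_0$. For
the ENS experiment at $125\,{\rm nK}$ the formula gives about
$5\,{\rm s}^{-1}$.
\end{abstract}

\maketitle

The decay of collective modes is among the most sensitive tests of finite
temperature theories of trapped Bose gases. In most experiments
\cite{experiments} the condensate loses its energy to the thermal cloud through
the mean field, that is, by Landau damping \cite{pitaevskii97}. The transverse
breathing mode of a cigar-shaped gas is an exception. At ENS its damping was
found to be ten times weaker than that of other modes, and its frequency hardly
changed with temperature \cite{chevy02}.

Jackson and Zaremba reproduced these observations by simulating the
Zaremba-Nikuni-Griffin (ZNG) equations \cite{jackson02a,zaremba99}. They found
that the two components move in phase and are damped by collisions, and they
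ascribed the absence of Landau damping to an accidental degeneracy. Analytical
work on collisional damping has relied on truncated moment expansions
\cite{gueryodelin99,alkhawaja00,nikuni02}, or on two-fluid hydrodynamics with
frequency-dependent transport coefficients \cite{nikuni04}. Neither approach
controls its error in the regime of the experiment. A further puzzle is that
the golden-rule Landau rate of a cylinder \cite{guilleumas03} is a hundred
times smaller than the simulated decay rate of a condensate excited on its own
\cite{jackson02b,jackson03}.

In this paper we treat the linear response of the ZNG equations without a
moment closure or a relaxation time approximation. Our main results are the
rate formula (\ref{eq:rate}) and the inequalities (\ref{eq:short}) and
(\ref{eq:long}), which tie that rate to the true evolution at any anisotropy
and collision rate. We then consider the limit of a long trap, and finally
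derive a selection rule that explains the small golden-rule rate.

Take atoms of mass $m$ in the potential $V=m\w^2\rho^2/2+V_z$, where
$\bro=(x,y,0)$, $V_z=m\omega_z^2z^2/2$ and $\lambda=\omega_z/\w$. The ZNG
equations for the condensate wavefunction $\Phi$ and the thermal distribution
$f$ are \cite{zaremba99}
\begin{gather}
i\hbar\,\partial_t\Phi=(H-iR)\Phi, \label{eq:gp}\\
\partial_tf+{\cal S}f=C_{12}+C_{22}, \label{eq:kin}
\end{gather}
with $H=-\hbar^2\nabla^2/2m+V+gn_c+2g\tilde n$ and
${\cal S}=(\bp/m)\cdot\nabla-\nabla U\cdot\nabla_{\bp}$. Here $n_c=|\Phi|^2$,
$\tilde n=\int\dd\bp\,f/h^3$, $n=n_c+\tilde n$, $U=V+2gn$, and
$g=4\pi\hbar^2a/m$. The term $C_{22}$ describes collisions
$1+2\leftrightarrow3+4$ between thermal atoms, which have energy
$\epsilon=p^2/2m+U$. The term $C_{12}$ describes collisions
$c+1\leftrightarrow2+3$ involving a condensate atom, which has momentum
$m\bv_c$ and energy $\mu_c+mv_c^2/2$, where $\mu_c=H|\Phi|/|\Phi|$. The cross
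section is $\sigma=8\pi a^2$, and $R=(\hbar/2n_c)\int\dd\bp\,C_{12}/h^3$.

We begin with two consequences of transverse scaling. Let
$I=(m/2)\int\dd\br\,\rho^2n$ and $G=\dot I$. Collisions conserve mass, momentum
and energy locally, and the mean field force density is minus the gradient of
the interaction energy density $g(n_c^2+4n_c\tilde n+2\tilde n^2)/2$. The
virial theorem therefore reads
\begin{equation}
\dot G=2Y,\qquad Y=E-E_z-2\w^2I, \label{eq:virial}
\end{equation}
where $E$ is the conserved total energy and $E_z$ is the axial kinetic plus
trap energy. This identity was given in Ref.~\cite{jackson02b}.

In a collisionless cylinder ($\lambda=0$, no $z$ dependence) $E_z$ is constant.
The known two-dimensional scaling solution \cite{kagan96,gueryodelin02} then
carries over to both components:
\begin{equation}
\begin{split}
\Phi&=b^{-1}\Phi_0(\bro/b)\,
{\rm e}^{im\dot b\rho^2/2\hbar b-i\mu t'/\hbar},\\
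f&=f_0(\bro/b,\;b\,\bp_\bot-m\dot b\bro,\;p_z).
\end{split}\label{eq:scaling}
\end{equation}
Here $\Phi_0$ and $f_0$ describe equilibrium at chemical potential $\mu$,
$\dd t'=\dd t/b^2$, and $\ddot b+\w^2b=\w^2/b^3$. The solution is exact because
both densities scale as $b^{-2}$, like the transverse kinetic energy. The
in-phase mode at $2\w$ is thus enforced by symmetry. Our task is to find how
collisions and axial confinement damp it.

To do so we linearize about the equilibrium
$f_0=[{\rm e}^{\beta(\epsilon-\mu)}-1]^{-1}$, $\beta=1/k_BT$. From now on $H$,
${\cal S}$, $U$ and the densities take their equilibrium values, and
$f_0'=\partial f_0/\partial\epsilon$. As usual in kinetic theory, solutions are
taken to exist and to decay fast enough for integration by parts. We measure a
perturbation $X=(\delta\Phi,\delta f)$ by the second variation of the grand
potential,
\begin{align}
\|X\|^2=\int\dd\br\Big[&2\,\delta\Phi^*(H-\mu)\delta\Phi
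+g(\delta n_c+2\delta\tilde n)^2\nonumber\\
&-2g\,\delta\tilde n^2+\int\frac{\dd\bp}{h^3}\frac{\delta f^2}{|f_0'|}\Big].
\end{align}
We assume the local stability condition
$\sup_{\br}2g\int\dd\bp\,|f_0'|/h^3<1$ \cite{footnote1}. Since $\Phi_0$ is the
ground state of $H$, the Schwarz inequality then shows that $\|X\|$ is a norm,
once the global phase is disregarded. With $\psi=2g\,\delta n+\delta f/|f_0'|$,
the associated scalar product is
\begin{align}
\la X,X'\ra=\int\dd\br\Big[&\delta\mu_c\,\delta n_c'
+mn_c\,\bv_c\cdot\bv_c'\nonumber\\
&+\int\frac{\dd\bp}{h^3}\,\psi\,\delta f'\Big]. \label{eq:product}
\end{align}
It is extended to complex vectors in the usual way.

The linearized equations have the form $\dot X=(L-C)X$. The collisionless part
$L$ gives $\delta\dot f=f_0'{\cal S}\psi$,
$\delta\dot n_c=-\nabla\cdot(n_c\bv_c)$ and $m\dot\bv_c=-\nabla\delta\mu_c$.
Integration by parts in (\ref{eq:product}) shows that $L$ is antisymmetric. For
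each collision the ratio of reverse to forward rates is
$1-\beta\Delta\psi$ to first order, where
$\Delta\psi=\psi_1+\psi_2-\psi_3-\psi_4$ for $C_{22}$ and
$\Delta\psi=\delta\mu_c+\psi_1-\psi_2-\psi_3$ for $C_{12}$. Hence
\begin{equation}
\la X,CX'\ra=\beta\int\dd\br\int(\dd W_{12}+\dd W_{22})\,
\Delta\psi\,\Delta\psi', \label{eq:form}
\end{equation}
with the equilibrium rates
\begin{align*}
\dd W_{12}&=\frac{\sigma n_c}{\pi m^2h^3}(1+f_1)f_2f_3\;
\delta_{\bp}\delta_\epsilon\prod_{i=1}^3\dd\bp_i,\\
\dd W_{22}&=\frac{\sigma}{4\pi m^2h^6}f_1f_2(1+f_3)(1+f_4)\;
\delta_{\bp}\delta_\epsilon\prod_{i=1}^4\dd\bp_i .
\end{align*}
The delta functions $\delta_{\bp}$ and $\delta_\epsilon$ impose momentum and
energy conservation. Thus $C$ is symmetric and nonnegative, and
\begin{equation}
\frac{\dd}{\dd t}\|X\|^2=-2\la X,CX\ra. \label{eq:energy}
\end{equation}

The experiment uses a short pulse of the trap frequency, which gives both
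components a velocity proportional to $\bro$. The perturbation with
$\psi=\bro\cdot\bp$, $\bv_c=\bro$ and $\delta n_c=0$ has squared norm
$M=m\int\dd\br\,\rho^2n$. Let $e_1$ be this vector normalized to unity. Then
$\la e_1,X\ra=\delta G/\sqrt M$, and $Ce_1=0$ by momentum conservation.

Next define $e_2=-Le_1/2\w$, which is orthogonal to $e_1$. By
(\ref{eq:virial}), $\la e_2,X\ra=\delta Y/\w\sqrt M$. The vector $\sqrt M Le_1$
is an infinitesimal transverse dilation. Since $Y=0$ in equilibrium, a dilation
by a factor $b$ gives $Y=\w^2M(b^{-2}-b^2)/2$, and it follows that
$\|e_2\|=1$. Differentiating $Y$ in (\ref{eq:virial}), we obtain
\begin{equation}
Le_1=-2\w e_2,\qquad Le_2=2\w e_1+\xi, \label{eq:pair}
\end{equation}
where $\w\sqrt M\la\xi,X\ra$ is the collisionless value of $\dot E_z$.
Antisymmetry of $L$ makes $\xi$ orthogonal to $e_1$ and $e_2$. Explicitly,
\begin{equation}
\begin{split}
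\dot E_z=\int\dd\br\Big[&n_c\bv_c\cdot\nabla(V_z+Q)\\
&-2g\,\partial_zn\int\frac{\dd\bp}{h^3}\frac{p_z}{m}\,\delta f\Big],
\end{split}\label{eq:ezdot}
\end{equation}
where $Q=-\hbar^2\partial_z^2\Phi_0/2m\Phi_0$ is the axial quantum pressure.

The components of $e_2$ and $\xi$ can be read off by comparing $\delta Y$ and
$\dot E_z$ with (\ref{eq:product}). They define two rates,
$\Gamma_0=\la e_2,Ce_2\ra/2$ and $\nu=2\|\xi\|/\pi$:
\begin{gather}
\Gamma_0=\frac{\beta}{2\w^2M}\int\dd\br\int(\dd W_{12}+\dd W_{22})
(\Delta\epsilon_z)^2, \label{eq:gamma}\\
\nu^2=\frac{4\int\dd\br\,
[\tilde n(2g\,\partial_zn)^2+n_c|\nabla(V_z+Q)|^2]}{\pi^2m\w^2M}.
\label{eq:nu}
\end{gather}
Only the change of axial energy in a collision enters (\ref{eq:gamma}), since
$E$ and $I$ are unchanged. It is
$\Delta\epsilon_z=(p_{1z}^2+p_{2z}^2-p_{3z}^2-p_{4z}^2)/2m$ for $C_{22}$ and
$\Delta\epsilon_z=Q+p_{2z}p_{3z}/m$ for $C_{12}$. The rate $\nu$ is of order
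$\omega_z$ and vanishes in a cylinder.

We can now state the central result. Let $X(0)=e_1$, and let $A(t)=G(t)/G(0)$
be the amplitude remaining after a whole number of periods $\pi/\w$. For every
$\lambda$ and every collision rate,
\begin{gather}
|A(t)-1+\Gamma_0t|\le\tfrac12(\nu+\nu_c)^2t^2, \label{eq:short}\\
A(t)\ge\frac{2-(\sqrt{\Gamma_0t}+\sqrt2\,\nu t)^2}{2+\Gamma_0t},
\label{eq:long}
\end{gather}
where $\nu_c=2\|Ce_2\|/\pi$ is proportional to $\sigma$. By (\ref{eq:short}),
the initial loss per period is $\pi\Gamma_0/\w$, with corrections of second
order in $\lambda$ and the collision rate. The bound (\ref{eq:long}) does not
contain $\nu_c$, so it remains useful after many collision times.

To prove these bounds we compare $X$ with the ideal oscillation
$X_0=e_1\cos2\w t-e_2\sin2\w t$. Set $A=\la X_0,X\ra$, which agrees with the
definition above at whole periods, and $D=X-X_0$. From (\ref{eq:pair}),
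\begin{align}
\dot A&=-\la X_0,CX\ra+\la\xi,X\ra\sin2\w t, \label{eq:adot}\\
\dot D&=(L-C)D-CX_0-\xi\sin2\w t, \label{eq:ddot}
\end{align}
and $\la\xi,X\ra=\la\xi,D\ra$. Let $\gamma$, $\eta$ and $\eta_c$ be the time
integrals of $\la X_0,CX_0\ra$, $\|\xi\sin2\w t\|$ and $\|CX_0\|$. At whole
periods they equal $\Gamma_0t$, $\nu t$ and $\nu_ct$. The evolution generated
by $L-C$ does not increase norms, so $\|D\|\le\eta+\eta_c$. Equation
(\ref{eq:adot}) then gives
$|\dot A+\dot\gamma|\le(\dot\eta+\dot\eta_c)(\eta+\eta_c)$, which integrates to
(\ref{eq:short}).

For (\ref{eq:long}), split $D=D_1+D_2$ according to the two sources in
(\ref{eq:ddot}). The part driven by $CX_0$ obeys
$\dd\|D_1\|^2/\dd t=-2\la D_1,C(D_1+X_0)\ra\le\dot\gamma/2$, and the other
obeys $\|D_2\|\le\eta$. The integral of the last term in (\ref{eq:adot}) is
therefore at most $B=\eta\sqrt{\gamma/2}+\eta^2/2$ in magnitude. For the first
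term we use the Schwarz inequality, together with
$\int\la X,CX\ra\dd t\le(1-A^2)/2$, which follows from (\ref{eq:energy}). This
gives
\begin{equation}
1-A-\sqrt{\gamma(1-A^2)/2}\le B.
\end{equation}
The left side is convex in $A$. It vanishes at $A=(2-\gamma)/(2+\gamma)$, with
slope $-(2+\gamma)/4$, and lies above its tangent there. Hence
\begin{equation}
A\ge\frac{2-\gamma-4B}{2+\gamma}, \label{eq:withB}
\end{equation}
which is (\ref{eq:long}).

These bounds would still allow Landau damping at a rate of order $\omega_z$. We
now show that this does not occur in a long trap. Let $\lambda\to0$ at fixed
$\w$, $T$ and $\mu$. We take the equilibrium to approach its usual axial
local-density form, a function of $\rho$ and $\lambda z$ with $Q$ negligible in
(\ref{eq:nu}). Then, for any fixed $K$,
\begin{equation}
A(t)\ge\frac{2-\Gamma_0t}{2+\Gamma_0t}-o(1)
\quad\mbox{for }\;\omega_zt\le K. \label{eq:cigar}
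\end{equation}
Without collisions this implies $\|X-X_0\|^2=2(1-A)\to0$. The condensate and
the cloud then remain undamped and in phase over any fixed number of axial
periods.

The proof rests on the following claim. For each $\delta>0$ and small enough
$\lambda$ there is a vector $\chi$ with
\begin{equation}
\|(L+2i\w)\chi-\xi\|\le\delta\,\omega_z, \label{eq:corrector}
\end{equation}
such that $\|\chi\|^2$ and $\la\chi,C\chi\ra$ are $O(\lambda^2)$. Given the
claim, we integrate the time derivative of
${\rm e}^{2i\w t}\la\chi,X\ra$ and use (\ref{eq:energy}) to find
\begin{equation*}
\Big|\int_0^t{\rm e}^{2i\w t'}\la\xi,X\ra\,\dd t'\Big|
\le2\|\chi\|+\sqrt{t\la\chi,C\chi\ra/2}+\delta\,\omega_zt .
\end{equation*}
We may thus take $B=O(\sqrt\lambda)+\delta K$ in (\ref{eq:withB}). Since
$\delta$ is arbitrary, (\ref{eq:cigar}) follows.

To construct $\chi$, note from (\ref{eq:ezdot}) that $\xi$ has two parts, each
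of order $\lambda$. The condensate part $\xi_c$ is an axial velocity
proportional to $z$. It generates an axial dilation $L\xi_c$ of order
$\lambda^2$, so $\xi_c/2i\w$ will do for this part. The thermal part is odd in
$p_z$. Such perturbations carry no density, so $L$ acts on them as $-{\cal S}$.
On smooth, compactly supported functions of $(\bro,\lambda z,\bp)$, the
operator ${\cal S}$ differs by $O(\lambda)$ from streaming in the transverse
plane, ${\cal S}_\bot$. Now $2i\w-{\cal S}_\bot$ is anti-Hermitian, so its
range is dense if it has no null vector. It therefore suffices to show that the
resonant transverse orbits, whose radial frequency $\Omega$ satisfies
$j\Omega=2\w$ for an integer $j$, have measure zero.

Fix $z$, and put $s=\rho^2$ and $w(s)=2gn$. The function $w$ is analytic,
because the radial equilibrium equations are. An atom of transverse energy
$\epsilon_\bot$ obeys
\begin{equation}
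\ddot s+4\w^2s=(4/m)[\epsilon_\bot-(sw)']. \label{eq:orbit}
\end{equation}
At fixed nonzero angular momentum, $\Omega$ is analytic in $\epsilon_\bot$ on
each family of orbits. The resonant energies are then countable unless $\Omega$
is constant on a family. The period diverges at a separatrix, so a constant
$\Omega$ requires a single well, and the constant must be the high-energy value
$2\w$. By (\ref{eq:orbit}), $(sw)''$ then vanishes on the circular orbit. But
$sw$ is positive and decays at infinity, so $(sw)''$ has only isolated zeros.
The exceptional angular momenta are therefore countable, and the claim is
proved.

In a cylinder, where $\xi=0$ and integrals are per unit length, we can also
constrain the line shape. For ${\rm Im}\,\omega>0$ let
$\hat X=\int_0^\infty{\rm e}^{i\omega t}X\,\dd t$ and
$c_j=\la e_j,\hat X\ra$. In the manner of Mori \cite{mori65}, define a
self-energy by $\la e_2,C\hat X\ra=2\Sigma(\omega)c_2$. Projecting the equation
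of motion gives $-i\omega c_1-2\w c_2=1$ and
$-i\omega c_2+2\w c_1=-\la e_2,C\hat X\ra$, so that the transform of
$G(t)/G(0)$ is
\begin{equation}
c_1=\frac{2\Sigma-i\omega}{4\w^2-\omega^2-2i\omega\Sigma}.
\end{equation}
Computing ${\rm Re}\,c_1$ from the full and from the projected equations gives
\begin{multline*}
{\rm Im}\,\omega\,\|\hat X\|^2+\la\hat X,C\hat X\ra\\
={\rm Im}\,\omega\,(|c_1|^2+|c_2|^2)+{\rm Re}\,[c_2^*\la e_2,C\hat X\ra].
\end{multline*}
Here $c_2\ne0$, since otherwise $C\hat X=0$ and the projected equations would
be inconsistent. It follows that
$\la\hat X,C\hat X\ra\le2|c_2|^2{\rm Re}\,\Sigma$. The Schwarz inequality gives
$|2\Sigma c_2|^2\le2\Gamma_0\la\hat X,C\hat X\ra$, and so
\begin{equation}
|\Sigma(\omega)-\Gamma_0/2|\le\Gamma_0/2 \label{eq:disc}
\end{equation}
at any collision rate. If the line is a narrow Lorentzian, its damping rate is
$\Gamma={\rm Re}\,\Sigma\le\Gamma_0$. Its frequency shift is then at most
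$\sqrt{\Gamma(\Gamma_0-\Gamma)}\le\Gamma_0/2$.

For weak collisions in a cylinder the whole decay can be characterized. Replace
$C$ by $\varepsilon C$, and let $\varepsilon\to0$ at fixed
$\tau=\varepsilon t$. Then
\begin{equation}
A\to\int_{\Gamma>0}{\rm e}^{-\Gamma\tau}\dd P(\Gamma),\qquad
\int\Gamma\,\dd P=\Gamma_0, \label{eq:weak}
\end{equation}
where $P$ is a probability distribution. If no other axisymmetric collisionless
mode has exactly the frequency $2\w$, the limit is ${\rm e}^{-\Gamma_0\tau}$.

This follows by a standard averaging argument \cite{davies74}. Let ${\cal K}$
be the null space of $L+2i\w$, which contains $e=(e_1-ie_2)/\sqrt2$. The vector
$Z={\rm e}^{2i\w t}X$ obeys
$\partial_\tau Z=\varepsilon^{-1}(L+2i\w)Z-CZ$. By (\ref{eq:energy}), $\|Z\|$
and $\int\la Z,CZ\ra\dd\tau$ are bounded, so $Z$ has weak limits. Multiplying
the equation by $\varepsilon$ shows that they lie in ${\cal K}$. For
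$\phi\in{\cal K}$ we have exactly $\partial_\tau\la\phi,Z\ra=-\la\phi,CZ\ra$,
and the integrated form of this equation passes to the limit. Hence
$A\to\la e,\exp(-C_{\cal K}\tau)e\ra$, where $C_{\cal K}$ is defined by
restricting (\ref{eq:form}) to ${\cal K}$. The spectral theorem supplies $P$,
with mean $\la e,Ce\ra=\Gamma_0$. In the nondegenerate case $e$ is an
eigenvector of $C_{\cal K}$.

It remains to exclude weight at $\Gamma=0$. A vector in ${\cal K}$ with no
dissipation has $\psi=\alpha_0+{\bf u}\cdot\bp+\alpha_2p^2$, with coefficients
depending on $\bro$, and satisfies ${\cal S}\psi=2i\w(\psi-2g\,\delta n)$. The
$p_z^2$ term gives $\alpha_2=0$. The other quadratic terms give
$\partial_iu_j+\partial_ju_i=0$, and the linear terms give
$2im\w{\bf u}=\nabla\alpha_0$, so ${\bf u}$ is constant. The $C_{12}$
collisions force $\delta\mu_c=\alpha_0$, and hence $\bv_c={\bf u}$. Such a
vector has $\delta G=0$, and therefore $\delta Y=0$. It is orthogonal to $e$,
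which proves (\ref{eq:weak}).

We next evaluate (\ref{eq:gamma}). Write
$\zeta(\br)={\rm e}^{\beta(\mu-U)}$ for the local fugacity,
$\Lambda=h/\sqrt{2\pi mk_BT}$ and $\bar v=\sqrt{8k_BT/\pi m}$. All the momentum
integrals can be done, with the result
\begin{equation}
\Gamma_0=\frac{\sigma\bar v\,k_BT}{30\,\w^2M\Lambda^6}
\int\dd\br\,\big[4n_c\Lambda^3F_{12}(\zeta)+F_{22}(\zeta)\big],
\label{eq:rate}
\end{equation}
where
\begin{align*}
F_{12}&=\sum_{j,k\ge1}\zeta^{j+k}\frac{\min(j,k)}{j^2k^2}
\Big[\tfrac12y^2K_2(y)+\tfrac34y^3K_1(y)\Big],\\
F_{22}&=\sum_{J\ge2}\zeta^JJ^{5/2}\sum_{k,l=1}^{J-1}
\frac{\min(k,l,J-k,J-l)}{[k(J-k)\,l(J-l)]^2}.
\end{align*}
Here $y=\sqrt{jk}\,|\ln\zeta|$, and $K_n$ are modified Bessel functions. We
have omitted a small term in $Q$, which is absent in a cylinder and is given in
\cite{footnote2}.

To obtain $F_{12}$, put $E_i=p_i^2/2m$ and $\Delta=U-\mu$. The conservation
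laws require $\bp_2\cdot\bp_3=m\Delta$. The angular integrations turn
$\delta_{\bp}\delta_\epsilon\prod\dd\bp_i$ into $8\pi^2m^3\dd E_2\dd E_3$ on
the region $4E_2E_3>\Delta^2$, and replace $(p_{2z}p_{3z}/m)^2$ by
$(4E_2E_3+2\Delta^2)/15$. On the energy shell,
\begin{equation*}
(1+f_1)f_2f_3=\sum_{j,k\ge1}\min(j,k)\,\zeta^{j+k}
{\rm e}^{-\beta(jE_2+kE_3)}.
\end{equation*}
Integrating the exponential at fixed $E_2E_3$ gives
$2K_0(2\beta\sqrt{jkE_2E_3})$. The last integral is
$\int_y^\infty x(x^2+2y^2)K_0(x)\,\dd x=2y^2K_2(y)+3y^3K_1(y)$.

To obtain $F_{22}$, write $\bp_{1,2}={\bf P}\pm{\bf q}$ and
$\bp_{3,4}={\bf P}\pm{\bf q}'$, with $q'=q$ and scattering angle $\theta$. The
measure becomes $8\pi mq\,\dd{\bf P}\,\dd{\bf q}\,\dd\cos\theta$, and the
rotational average of $(\Delta\epsilon_z)^2$ is $4q^4\sin^2\theta/15m^2$. The
statistical factor is the sum of $\zeta^J\exp(-\beta\sum_ij_iE_i)$ over
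$j_1,j_2\ge1$ and $j_3,j_4\ge0$, with $J=\sum_ij_i$. Set $k=j_1+j_3$ and
$l=j_1+j_4$. The Gaussian integral over ${\bf P}$ leaves
\begin{equation*}
(2\pi m/\beta J)^{3/2}\exp[-\beta q^2(\kappa-\kappa'\cos\theta)/2mJ],
\end{equation*}
where $\kappa-\kappa'=4k(J-k)$ and $\kappa+\kappa'=4l(J-l)$. We then use
$\int_0^\infty q^7{\rm e}^{-cq^2}\dd q=3/c^4$ and
\begin{equation*}
\int_{-1}^1\frac{(1-x^2)\,\dd x}{(\kappa-\kappa'x)^4}
=\frac{4}{3(\kappa^2-\kappa'^2)^2}.
\end{equation*}
Each triple $(J,k,l)$ arises from $\min(k,l,J-k,J-l)$ choices of the $j_i$.
This completes the derivation of (\ref{eq:rate}).

Two checks are available. For a classical gas $F_{22}\simeq2^{5/2}\zeta^2$, and
(\ref{eq:rate}) gives $\Gamma_0=n(0)\sigma\bar v/30$, the near-collisionless
limit of Ref.~\cite{gueryodelin99}. Also, the coefficient of $\zeta^J$ in
$F_{22}$ tends to $4F_{12}(1)J^{-3/2}$ at large $J$. Since
$\tilde n\Lambda^3=\sum_J\zeta^JJ^{-3/2}$, very slow thermal atoms contribute
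exactly as condensate atoms do.

For comparison with Ref.~\cite{jackson02a} we take $^{87}$Rb with
$a=5.82\,{\rm nm}$, $\w=2\pi\times182.6\,{\rm Hz}$, $\lambda=0.0646$ and
$T=125\,{\rm nK}$. Then $\sigma\bar v/\Lambda^3=31.6\,{\rm s}^{-1}$ and
$\Lambda/2a=45.5$. For an estimate we use the Thomas-Fermi profile without the
thermal mean field. With $x=\beta V$, this has
$\zeta={\rm e}^{-|x-\beta\mu|}$, and $n_c\Lambda^3=(\Lambda/2a)(\beta\mu-x)$
inside the condensate. The reported condensate fraction of 0.56 fixes
$\beta\mu\simeq0.515$. Summing the series by hand gives
\begin{align}
\Gamma_0&=\frac{\sigma\bar v}{40\Lambda^3}\,
\frac{\int\dd x\,x^{1/2}(4n_c\Lambda^3F_{12}+F_{22})}
{\int\dd x\,x^{3/2}\,n\Lambda^3}\nonumber\\
&\simeq\frac{31.6\,{\rm s}^{-1}}{40}\times\frac{10.9+8.5}{3.07}
\simeq5\,{\rm s}^{-1}.
\end{align}
The values quoted in the text of Refs.~\cite{jackson02a,jackson02b} put the
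simulated rate, which agreed with experiment, at roughly 3 to
$5\,{\rm s}^{-1}$. We find that $C_{12}$ and $C_{22}$ contribute comparably,
and both were seen to matter in the simulations. The same profile gives
$\nu\simeq19\,{\rm s}^{-1}$. By (\ref{eq:short}), the mean field alone can
remove at most $0.14\%$ of the amplitude in the first period, whereas
$\pi\Gamma_0/\w\simeq1.4\%$. The scale $\Gamma_0/2$ of the frequency shift in
(\ref{eq:disc}) is $0.1\%$ of $2\w$.

We return finally to the golden rule. The change of variables in
(\ref{eq:scaling}) turns the Gross-Pitaevskii equation of a breathing cylinder
into that of a static one, with $p_z^2/2m$ multiplied by $b^2$. This is the
coupling behind the parametric decay of Ref.~\cite{kagan01}. Let
$b-1=b_1{\rm e}^{-2i\w t}+{\rm c.c.}$ be small, and let ${\cal B}$ be the
Bogoliubov operator. The perturbations in the two frames differ by a multiple
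of ${\cal B}$ and by $i\hbar\dot{\cal G}+[{\cal G},{\cal B}]$, where
${\cal G}$ generates the transformation. Neither term has a resonant matrix
element between levels separated by $2\hbar\w$. The Landau matrix element
between modes $(u_i,v_i)$ and $(u_j,v_j)$ of axial wavenumber $k$ is therefore
\begin{equation}
b_1\frac{\hbar^2k^2}{m}\!\int\!\dd\br\,(u_j^*u_i+v_j^*v_i)
=2b_1\frac{\hbar^2k^2}{m}\!\int\!\dd\br\,v_j^*v_i, \label{eq:select}
\end{equation}
where we used orthogonality. It vanishes for Hartree-Fock excitations, which
have $v_i=0$. The small rate of Ref.~\cite{guilleumas03} is thus due entirely
to the hole amplitudes, which the ZNG theory omits. This supports the tentative
conclusion of Ref.~\cite{jackson03} that the cylinder is anomalous.

The fast decay of a condensate excited on its own does not contradict
(\ref{eq:select}). Projection on $e_1$ shows that such a kick puts only the
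fraction $M_c/M$ of its energy into the in-phase mode, where $M_c$ is the
condensate part of $M$. In a collisionless cylinder $I$ then oscillates forever
with $M_c/M$ of the full amplitude, or with $1-M_c/M$ if only the cloud is
kicked. The profile above gives $0.17$ and $0.83$, in line with the small and
large surviving oscillations of Ref.~\cite{jackson02a}. A cloud that carries
most of $M$ is not a weak perturbation of the condensate.

Our results have several limits. They concern linear response within the ZNG
theory, and $A$ refers to the whole gas, whereas the experiment imaged the
condensate. At the experimental $\lambda$, the explicit bound (\ref{eq:long})
is informative for only about ten periods, and (\ref{eq:cigar}) comes with no
rate of convergence. We have also not proved the nondegeneracy that reduces
(\ref{eq:weak}) to a single exponential, although no other result depends on
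it.

In summary, the damping of the transverse breathing mode is set by the axial
energy exchanged in collisions, and is given in terms of equilibrium quantities
by (\ref{eq:rate}). This rate fixes the initial decay for weak collisions. At
any collision rate it bounds the decay in a long trap and the self-energy in a
cylinder. The suppression of Landau damping follows from transverse scaling,
and it survives weak axial confinement over any fixed number of axial periods.

\begin{thebibliography}{99}
\bibitem{footnote1} In the notation of Eq.~(\ref{eq:rate}) the condition reads
$(4a/\Lambda)\sum_j\zeta^j/\sqrt j<1$, and $4a/\Lambda\simeq0.04$ in the
example considered. Near the tips of a long condensate the transverse
zero-point energy pushes $U$ below $\mu$, so the semiclassical model needs a
low-energy cutoff. One may truncate $f_0$ and the statistical factors in
$\dd W$ at a finite power of $\zeta$, and define $C$ by Eq.~(\ref{eq:form}).
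Our arguments use only that $f_0$ is a decreasing analytic function of
$\epsilon$ and that $\dd W$ is positive. They are therefore unchanged, with
$F_{12}$ and $F_{22}$ truncated at the same power.
\bibitem{footnote2} Keeping $Q$ adds $Q(Q+2\Delta/3)$ to the angular average of
$(\Delta\epsilon_z)^2$, where $\Delta=U-\mu$. This adds
$\frac{15}{4}\beta^2Q(Q+2\Delta/3)\,jk\,yK_1(y)$ to the square bracket in
$F_{12}$, and Eq.~(\ref{eq:rate}) then equals (\ref{eq:gamma}) for every
$\lambda$. In the bulk of the condensate $Q=O(\lambda^2)$.
\end{thebibliography}

\end{document}
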